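\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\un}{\underline{n}}
\newcommand{\Ared}{A_n^{\mathrm{red}}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Ord}{\mathrm{Ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
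\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{Hodge-to-singular correspondence via nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hodge-to-singular correspondence of Mauri and Migliorini, in every rank and degree and at the level of mixed Hodge modules. Near any reduced spectral curve, the spectral family can be deformed into a family of integral curves. Both sides of the correspondence are direct images of nearby cycles for this deformation. The proof uses neither a support theorem nor Donaldson--Thomas theory.
\end{abstract}

\maketitle

Fix a smooth connected projective complex curve $C$ of genus $g\geq 2$ and a rank $n\geq 2$. For each integer $d$, the semistable Higgs bundles of rank $n$ and degree $d$ on $C$ have a coarse moduli space $M(n,d)$, the \emph{Dolbeault moduli space}. Taking the characteristic polynomial of the Higgs field gives the projective \emph{Hitchin fibration}
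\[
M(n,d)\longrightarrow A_n=\bigoplus_{i=1}^n H^0(C,\omega_C^{\otimes i}).
\]
The base is the same for all $d$. The total space is smooth if $d$ is prime to $n$, and it has singular strata otherwise.

Mauri and Migliorini \cite{MM} found that, over the locus of reduced spectral curves, the direct image of the constant sheaf in a coprime degree is a sum of contributions from the strata in any other degree. This is their \emph{Hodge-to-singular correspondence}.

In this note we prove it by smoothing $M(n,d)$ together with its fibration. We deform the spectral curves so that the tautological $1$-form acquires poles with generic residues. The residue theorem makes the deformed curves irreducible, and for irreducible curves the degree no longer matters. The correspondence is the limit of this degree independence as the residues go to zero.

\section{Main results}

\subsection{Hodge-to-singular correspondence}
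Let $\Ared\subset A_n$ be the open set of square-free polynomials. We write
\[
h_d\colon M(d)\to \Ared
\]
for the restriction of the Hitchin fibration, so $M(d)$ is the space $M(n,d)^{\mathrm{red}}$ of \cite{MM}. For a partition $\un=(n_1,\dots,n_r)$ of $n$, set
\[
N_{ij}=(2g-2)n_in_j,\qquad b_{\un}=\sum_{i<j}N_{ij}-r+1,
\]
and let $\mathfrak S_{\un}\subset\mathfrak S_r$ be the stabiliser of $(n_1,\dots,n_r)$. The statement involves the following objects.
\begin{enumerate}[label=(\roman*)]
\item $S^\circ_{\un}\subset \Ared$ is the set of polynomials whose irreducible factors have degrees $n_1,\dots,n_r$. Its closure $S_{\un}$ has codimension $b_{\un}$. Numbering the factors defines an $\mathfrak S_{\un}$-covering of $S^\circ_{\un}$.
\item $\mathcal P_d$ is the set of partitions with $n_id/n\in\ZZ$ for all $i$. For $\un\in\mathcal P_d$, the stratum $M^\circ_{\un}(d)\subset M(d)$ consists of the direct sums of stable Higgs bundles of slope $d/n$ and ranks $n_1,\dots,n_r$. Its closure in $M(d)$ is $M_{\un}(d)$.
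\item $\widetilde W_{\un}$ is a symplectic resolution of the hypertoric quiver variety of the graph with $N_{ij}$ edges between the vertices $i\neq j$. It has dimension $2b_{\un}$. The group $\mathfrak S_{\un}$ acts on $H^{2b_{\un}}(\widetilde W_{\un},\QQ)$ by permuting the tautological classes; see Section~\ref{sec:hypertoric}. We denote by $\cL_{\un}$ the associated local system on $S^\circ_{\un}$, with Hodge type $(0,0)$.
\end{enumerate}
We show in Section~\ref{sec:hypertoric} that the representation in (iii) is a rational form of the restriction of $\Ind_{\ZZ/r}^{\mathfrak S_r}\zeta$, where $\zeta$ is a faithful character of the group generated by an $r$-cycle. This is the monodromy given in \cite[Rmk 10.1]{MM}, so $\cL_{\un}$ is the local system of that paper.

\begin{thm}[Hodge-to-singular correspondence, {\cite[Thm 1.1]{MM}}]\label{thm:main}
Let $d,e\in\ZZ$ with $\gcd(e,n)=1$, and write $\langle k\rangle=[-2k](-k)$. In $D^bMHM_{\mathrm{alg}}(\Ared)$, and hence in the constructible derived category, we have
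\begin{equation}\label{eq:main}
Rh_{e*}\QQ_{M(e)}\simeq\bigoplus_{\un\in\mathcal P_d}Rh_{d*}\IC(M_{\un}(d),h_d^*\cL_{\un})\langle \codim S_{\un}\rangle .
\end{equation}
Consequently there are isomorphisms of mixed Hodge structures
\begin{equation}\label{eq:cohomology}
H^k(M(e),\QQ)\simeq\bigoplus_{\un\in\mathcal P_d}\IH^{k-2\codim S_{\un}}(M_{\un}(d),h_d^*\cL_{\un})(-\codim S_{\un}),
\end{equation}
compatible with the perverse filtrations defined by the two sides of \eqref{eq:main}.
\end{thm}

\subsection{Earlier work}
The proof in \cite{MM} first reduces to nodal spectral curves. For this it uses Ng\^o's support theorem in the singular form of \cite{MS}, and a list of possible supports coming from \cite{dCHM,KK}. It then compares the Hitchin system with the universal compactified Jacobian. This comparison requires a full support theorem, the local structure of the universal compactified Jacobian, a Kodaira--Spencer computation, and the trivialisation of a tubular neighbourhood. Mauri, Migliorini and Pagaria \cite{MMP} also start from the support theorem, and they find the summands in each degree by an equivariant count of lattice points.

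A second route goes through cohomological Hall algebras. Davison, Hennecart and Schlegel Mejia \cite{DHS} show that the BPS sheaves form the free Lie algebra on the intersection complexes. The direct image of the BPS sheaf does not depend on the degree, by Kinjo and Koseki \cite{KK} or by the Hecke operators of \cite{DHKSV}. Together these results give a formula over the whole of $A_n$.

Our argument uses none of these theorems. Like Theorem~\ref{thm:main} itself, it concerns only reduced curves. We do not treat the separate question of the supports of the individual summands, for which see \cite[Thms 1.3, 1.4]{MM} and \cite{MMP}.

\subsection{Strategy}
Each point of $\Ared$ has a Zariski neighbourhood $U$ that is the zero fibre of a smooth function $t\colon B\to\Aone$, such that the spectral family extends to $B$ with integral fibres over $\{t\neq0\}$. Let $\pi_d\colon J_d\to B$ be the relative compactified Jacobian extending $h_d$, and let $\psi$ denote nearby cycles for $t$. Over $\{t\neq 0\}$ the complex $R\pi_{d*}\QQ$ is independent of $d$. As $\psi$ commutes with proper direct images, we get
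\[
Rh_{e*}(\psi\QQ_{J_e})\simeq Rh_{d*}(\psi\QQ_{J_d}).
\]
To compute $\psi\QQ_{J_d}$, we mark a point on the curves. This gives a simultaneous resolution of $J_d$, whose fibres are covered by towers of projective bundles. Integrating over these towers, we find that $\psi\QQ_{J_d}$ is the sum of the intersection complexes in \eqref{eq:main}. By semisimplicity, there is no need to glue the isomorphisms obtained over the various $U$.

Several of these ideas come from elsewhere. Placing the spectral curves in a larger family is the starting point of \cite{dCHM,MM}. Deforming to generic parameters in order to eliminate subobjects is done for quivers in \cite{CBVdB}, and with generic residues for parabolic Higgs bundles in \cite{HMMS,MSY}. In the parabolic setting the special fibre is a moduli space of larger dimension, whereas here it is an open subset of $M(n,d)$ itself. The operator that changes the degree is the simplest case of the Hecke operators of \cite{HMMS,DHKSV}, and we invert it by a homotopy argument as in \cite{LN}. The resolution is Esteves' space of quasistable sheaves \cite{Est}; see \cite{AS} for the relation of such resolutions to quiver varieties. Iterated residues on hyperplane arrangements are a standard tool; see \cite{BV}. What we add is the deformation of Proposition~\ref{prop:deformation} and the computation of its nearby cycles in Theorem~\ref{thm:nearby}.

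\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:prelim} states the general results that we quote.
\item Section~\ref{sec:hypertoric} describes the representation defining $\cL_{\un}$.
\item Section~\ref{sec:deformation} constructs the deformation and proves degree independence for $t\neq0$.
\item Section~\ref{sec:nearby} computes the nearby cycles.
\item Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
\end{itemize}

\subsection{Notation}
We put $c=n^2(g-1)+1=\dim A_n$. Varieties may be reducible. The complex $\IC(Z,\cL)$ is normalised to be $\cL$, in degree $0$, on a dense open subset of $Z$. For a scheme $Y$ with a function $t$, we write $Y_0=\{t=0\}$ and $Y^*=\{t\neq0\}$. If $X$ maps to $C$, then $E|_X$ is the pullback of a bundle $E$ on $C$.

\section{Spectral curves, moduli spaces and Hodge modules}\label{sec:prelim}

\subsection{Spectral curves}
We use the spectral correspondence in the following form; see \cite{BNR,Sch} and \cite[\S6]{Si2}. The space $A_n$ parametrises the closed subschemes of $T^*C$ that are finite and flat of degree $n$ over $C$. For $a\in\Ared$, the curve $C_a$ is reduced and connected of arithmetic genus $c$, its normal bundle is $\omega_{C_a}$, and it is smooth if $a$ is general. Direct image identifies rank $1$ torsion free sheaves on $C_a$ with Higgs bundles of characteristic polynomial $a$, also in families. Degree $d$ corresponds to Euler characteristic $d+n(1-g)$. Stability is measured by the slope $\chi(G)/n_G$, where $n_G$ is the rank of the direct image of $G$ on $C$.

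If $F$ and $G$ are the sheaves on $T^*C$ attached to two Higgs bundles, then Serre duality and Riemann--Roch give
\begin{equation}\label{eq:RR}
\Ext^2(F,G)\simeq\Hom(G,F)^\vee,\qquad \sum_i(-1)^i\dim\Ext^i(F,G)=-(2g-2)n_Fn_G .
\end{equation}
All Ext groups below are taken on the surface $T^*C$.

\subsection{Moduli of sheaves}

\begin{thm}[{\cite[Thm 1.21]{Si1}}]\label{thm:simpson}
Let $\cX\to B$ be a polarised projective morphism of schemes of finite type over $\CC$. The functor of semistable sheaves on the fibres with a given Hilbert polynomial is universally corepresented by a projective $B$-scheme, whose points are the S-equivalence classes. The stable locus is open and carries a universal sheaf \'etale locally.
\end{thm}

\begin{thm}[{\cite[Thm 2.3]{MRV}}]\label{thm:dense}
On a connected reduced projective curve with planar singularities, line bundles are dense in the moduli space of simple rank $1$ torsion free sheaves.
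\end{thm}

\begin{lem}\label{lem:strata}
For $\un\in\mathcal P_d$, the variety $M_{\un}(d)$ is irreducible of dimension $2c-2b_{\un}$, and its general point lies over $S^\circ_{\un}$.
\end{lem}

\begin{proof}
Let $c_i=n_i^2(g-1)+1$, and consider the moduli space of stable Higgs bundles of rank $n_i$ and degree $n_id/n$ with reduced spectral curve. Line bundles are dense in it by Theorem~\ref{thm:dense}. They form a smooth $A_{n_i}$-scheme whose general fibre is a Jacobian, so the moduli space is irreducible of dimension $2c_i$. The direct sum maps a dense open subset of the product of these spaces onto $M^\circ_{\un}(d)$, with finite fibres. Finally $\sum c_i=c-b_{\un}$, and general summands have irreducible spectral curves.
\end{proof}

\subsection{Hodge modules}
We need two parts of Saito's theory \cite{Sa88,Sa90}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Projective direct images preserve purity. A pure complex is the direct sum of its shifted perverse cohomology modules. A pure Hodge module is a finite direct sum of simple ones, and these are shifted intersection complexes of irreducible polarisable variations of Hodge structure.
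\item\label{H2} For $t\colon Y\to\Aone$, the nearby cycle functor lifts to
\[
\psi\colon D^bMHM(Y^*)\to D^bMHM(Y_0),
\]
and $\psi[-1]$ is exact. It commutes with \'etale pullback and with projective direct image. If $t$ is smooth, then $\psi\QQ_{Y^*}=\QQ_{Y_0}$.
\end{enumerate}
For Hodge modules we use the compatibility of $\psi$ with direct images only on perverse cohomology, where it is \cite[Thm 2.14]{Sa90}.

\section{Top cohomology of hypertoric quiver varieties}\label{sec:hypertoric}

In this section we compute the top cohomology of any variety covered by certain towers of projective bundles. The result applies to the core of $\widetilde W_{\un}$, and later to the fibres of our resolution. Fix $\un$ and write $b=b_{\un}$. If $r=1$, all the spaces below are points.

\subsection{Towers and residues}
Let $R_{\un}$ be the space of homogeneous polynomials of degree $b$, with rational coefficients, in the differences of variables $y_1,\dots,y_r$. Let $\Conf_r\subset\CC^r/\CC(1,\dots,1)$ be the complement of the hyperplanes $y_i=y_j$. It is classical \cite{LS} that
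\begin{equation}\label{eq:LS}
H^{r-1}(\Conf_r,\CC)\simeq\mathrm{sgn}\otimes\Ind_{\ZZ/r}^{\mathfrak S_r}\zeta .
\end{equation}
In particular this space has dimension $(r-1)!$. Put
\[
\Delta=\prod_{i<j}(y_i-y_j)^{N_{ij}},\qquad dy=d(y_2-y_1)\wedge\dots\wedge d(y_r-y_1),
\]
and define
\[
\Phi\colon R_{\un}\to H^{r-1}(\Conf_r,\CC),\quad f\mapsto\Big[\frac{f\,dy}{\Delta}\Big],\qquad L_{\un}=R_{\un}/\ker\Phi .
\]
The $N_{ij}$ are even, so $\Delta$ is $\mathfrak S_{\un}$-invariant, while $dy$ transforms by the sign. Hence $\mathfrak S_{\un}$ acts on $L_{\un}$ by permuting the variables.

Let $\Ord$ be the set of the $(r-1)!$ orderings $w=(w_1,\dots,w_r)$ of $\{1,\dots,r\}$ with $w_1=1$.

\begin{defn}\label{def:tower}
A \emph{tower of type $w\in\Ord$} is a sequence
\[
P_w=P^{(r)}\to\dots\to P^{(1)}=\mathrm{pt},
\]
with a line bundle $\ell_{w_k}$ on each $P^{(k)}$, of the following form. For $k\geq2$, the space $P^{(k)}$ is the bundle of lines in a vector bundle $E_k$ on $P^{(k-1)}$, and $\ell_{w_k}$ is the tautological subbundle. The bundle $E_k$ is an iterated extension of the bundles $\ell_{w_j}^{\oplus N_{w_jw_k}}$ for $j<k$.
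\end{defn}

A tower is smooth, connected and projective of dimension $b$. We evaluate polynomials on it by setting $y_i=-c_1(\ell_i)$.

\begin{lem}\label{lem:residue}
Choose a tower of each type. The map
\[
\iota\colon R_{\un}\to\QQ^{\Ord},\qquad f\mapsto\Big(\int_{P_w}f\Big)_w,
\]
is surjective with kernel $\ker\Phi$. Moreover $L_{\un}\otimes\CC$ is the restriction of $\Ind_{\ZZ/r}^{\mathfrak S_r}\zeta$ to $\mathfrak S_{\un}$.
\end{lem}

\begin{proof}
By the Segre class formula, the direct image along $P^{(k)}\to P^{(k-1)}$ sends a polynomial $f$ in $y_{w_1},\dots,y_{w_k}$ to the coefficient of $y_{w_k}^{-1}$ in the expansion at $y_{w_k}=\infty$ of
\[
f\Big/\prod_{j<k}(y_{w_k}-y_{w_j})^{N_{w_jw_k}} .
\]
This coefficient is a contour integral over a circle enclosing the earlier variables. Iterating, we obtain
\begin{equation}\label{eq:period}
\int_{P_w}f=\frac{1}{(2\pi i)^{r-1}}\int_{T_w}\frac{f\,dy}{\Delta},\qquad T_w=\{y_1=0,\ |y_{w_k}|=k\text{ for }k\geq2\},
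\end{equation}
where $T_w\subset\Conf_r$ is oriented as the product of the circles in $y_2,\dots,y_r$. Thus $\iota=\mathrm{per}\circ\Phi$, where $\mathrm{per}\colon H^{r-1}(\Conf_r,\CC)\to\CC^{\Ord}$ records the normalised periods over the $T_w$.

For $w'\in\Ord$, take
\[
f=\Delta\Big/\prod_{k=2}^r(y_{w'_k}-y_{w'_{k-1}})\in R_{\un},
\]
and compute \eqref{eq:period} by integrating over $y_{w'_r},y_{w'_{r-1}},\dots,y_{w'_2}$ in turn. The variable $y_{w'_k}$ contributes a factor $1$ if $|y_{w'_k}|>|y_{w'_{k-1}}|$ on $T_w$, and $0$ otherwise. So the integral is $1$ for $w=w'$ and $0$ for $w\neq w'$, and $\iota$ is surjective.

It follows that $\mathrm{per}$ is surjective, hence bijective by dimension. Therefore $\ker\iota=\ker\Phi$, and $\Phi$ identifies $L_{\un}\otimes\CC$ with $\mathrm{sgn}\otimes H^{r-1}(\Conf_r,\CC)$. Now apply \eqref{eq:LS}.
\end{proof}

\begin{cor}\label{cor:top}
Let $Z$ be a projective variety with classes $y_1,\dots,y_r\in H^2(Z,\QQ)$, given up to adding a common class. Suppose that $Z$ is covered by the images of morphisms $P_w\to Z$, from one tower of each type, that respect the differences $y_i-y_j$. Then:
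\begin{enumerate}
\item $\dim Z\leq b$, and a class in $H^{2b}(Z,\QQ)$ is determined by its integrals over the $P_w$;
\item evaluation of polynomials induces an isomorphism $L_{\un}\simeq H^{2b}(Z,\QQ)$.
\end{enumerate}
\end{cor}

\begin{proof}
Each irreducible component of $Z$ is the image of some $P_w$, which gives (1). So $\iota$ factors as $R_{\un}\to H^{2b}(Z,\QQ)\hookrightarrow\QQ^{\Ord}$, and (2) follows from Lemma~\ref{lem:residue}.
\end{proof}

\subsection{Hypertoric quiver varieties}
Consider the double quiver with vertices $1,\dots,r$ and $N_{ij}$ arrows from $i$ to $j$ for all $i\neq j$. The variety $W_{\un}$ is the affine quotient of the space of representations of dimension $(1,\dots,1)$ on which the moment map vanishes. Its resolutions for generic stability parameters are all diffeomorphic, and we take $\widetilde W_{\un}$ to be the one for $(r-1,-1,\dots,-1)$. A representation is then stable when each of its nonzero subrepresentations is nonzero at the vertex $1$. The variety $\widetilde W_{\un}$ retracts onto its \emph{core}, the projective fibre over $0\in W_{\un}$; see \cite[\S\S6, 8]{HS}. Let $\ell_i$ be the tautological line bundle at the vertex $i$, with $\ell_1$ trivial, and put $y_i=-c_1(\ell_i)$.

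\begin{prop}\label{prop:hypertoric}
Evaluation of polynomials induces an isomorphism $L_{\un}\simeq H^{2b}(\widetilde W_{\un},\QQ)$.
\end{prop}

\begin{proof}
The invariant functions are generated by products along oriented cycles. So the core consists of the stable representations whose nonzero arrows contain no oriented cycle, and on these the moment map vanishes automatically. Acyclicity means that for some ordering $w$ all nonzero arrows go from later to earlier vertices. Stability then means that $w_1=1$ and that a nonzero arrow leaves each $w_k$ with $k\geq2$. In other words, the arrows leaving $w_k$ embed $\ell_{w_k}$ in $E_k=\bigoplus_{j<k}\ell_{w_j}^{\oplus N_{w_jw_k}}$. Such representations form a tower of type $w$, and Corollary~\ref{cor:top} applies.
\end{proof}

Thus permuting the tautological classes does define an action of $\mathfrak S_{\un}$ on $H^{2b}(\widetilde W_{\un},\QQ)$, and $\cL_{\un}$ is the local system attached to $L_{\un}$.

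\begin{exa}
For $\un=(1,1)$ the core is $\PP^{2g-3}$. The space $L_{\un}$ is spanned by $(y_1-y_2)^{2g-3}$, so it is the sign representation.
\end{exa}

\section{Integral deformations of spectral curves}\label{sec:deformation}

\subsection{Construction of the deformation}
We embed $T^*C$ in a threefold and move the spectral curves off the surface.

\begin{prop}[Integral deformation]\label{prop:deformation}
Let $a\in\Ared$. There exist a point $p\in C$, a smooth variety $B$ of dimension $c+1$, a smooth function $t\colon B\to\Aone$, and a finite flat morphism $\cX\to C\times B$ of degree $n$, \'etale over $p\times B$, such that:
\begin{enumerate}
\item $B_0$ is a Zariski open neighbourhood $U$ of $a$ in $\Ared$, and $\cX|_U$ is the spectral family;
\item the fibre $X_s$ is integral for every $s\in B^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $X=C_a$. Since $X$ is reduced, it is \'etale over some point $p\in C$. Choose an effective divisor $D$ on $C$, not containing $p$, with $H^1(X,\omega_C(D)|_X)=0$. The exact sequence of vector bundles
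\[
0\to\omega_C\to\omega_C(p)\oplus\omega_C(D)\xrightarrow{(u,v)\mapsto u-v}\omega_C(p+D)\to0
\]
embeds $T^*C$ in the total space $V$ of the middle term. The curve $X$ is a local complete intersection in $V$, and its normal bundle $\cN$ is an extension
\begin{equation}\label{eq:normal}
0\to\omega_X\to\cN\to\omega_C(p+D)|_X\to0 .
\end{equation}
Let $\mathbf H$ be a Zariski neighbourhood of $a=[X]$ in the Hilbert scheme of proper subschemes of $V$. The universal curve is finite over $C\times\mathbf H$. After shrinking $\mathbf H$, it is flat of degree $n$ over $C\times\mathbf H$ and \'etale over $p\times\mathbf H$. Then every curve in $\mathbf H$ is reduced, and each of its components dominates $C$. The closed subscheme of curves contained in $T^*C$ is an open subset $U$ of $\Ared$.

\emph{Step 1: the residues.} Let $\widehat{\mathbf H}\to\mathbf H$ be the \'etale $\mathfrak S_n$-cover that numbers the points $x_1,\dots,x_n$ over $p$, and fix a lift of $a$. On each curve, the coordinate $u$ is a section of the pullback of $\omega_C(p)$. Its residues at the $x_i$ are regular functions $\epsilon_1,\dots,\epsilon_n$ on $\widehat{\mathbf H}$, which vanish over $U$. The trace of $u$ is a family of sections of $\omega_C(p)$, and $H^0(\omega_C(p))=H^0(\omega_C)$. Therefore $\sum\epsilon_i=0$.

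\emph{Step 2: there is no other relation to first order.} The tangent space $T_a\mathbf H$ is $H^0(\cN)$. As $X$ is transverse to the fibre $V_p$, a tangent vector $\nu$ moves $x_i$ with velocity $\nu(x_i)\in\cN|_{x_i}=V_p$. Since $v$ has no pole at $p$, the number $d\epsilon_i(\nu)$ is the residue at $x_i$ of the image of $\nu$ in $\omega_C(p+D)|_X$. Let $\cN'\subset\cN$ be the preimage of $\omega_C(D)|_X$ in \eqref{eq:normal}. We get an exact sequence
\[
H^0(\cN)\xrightarrow{d\epsilon}\CC^n\to H^1(\cN')\to H^1(\cN)\to0 .
\]
By the choice of $D$ we have $h^1(\cN')\leq h^1(\omega_X)=1$. By Step 1, the image of $d\epsilon$ lies in the hyperplane of vectors with sum zero. Hence the image equals this hyperplane, and $H^1(\cN)=0$. The vanishing implies that $\mathbf H$ is smooth at $a$; see \cite[\S I.2]{Kol}.

\emph{Step 3: the slice.} Choose $\nu$ with $d\epsilon(\nu)=(1,\dots,1,1-n)$. It is not tangent to $U$. So the ideal of the smooth subvariety $U\subset\mathbf H$ has local generators $t,t_2,\dots,t_k$ at $a$ with independent differentials, such that $dt(\nu)=1$ and $dt_j(\nu)=0$ for $j\geq2$. Let $B$ be a small Zariski neighbourhood of $a$ in $\{t_2=\dots=t_k=0\}$, let $\cX$ be the universal curve over $B$, and shrink $U$ accordingly. Then $t$ is smooth on $B$, and (1) holds.

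For a nonempty proper subset $I\subset\{1,\dots,n\}$, put $\epsilon_I=\sum_{i\in I}\epsilon_i$. On the preimage of $B$ in $\widehat{\mathbf H}$, this function is divisible by $t$, and the quotient takes the value $d\epsilon_I(\nu)\neq0$ at the lift of $a$. The product $\prod_I(\epsilon_I/t)$ is symmetric, so it descends to $B$. We remove its zero locus from $B$. Now no $\epsilon_I$ vanishes over $B^*$.

Let $s\in B^*$, and let $Y$ be an irreducible component of $X_s$. The set $I=\{i: x_i\in Y\}$ is nonempty. On the normalisation of $Y$, the section $u$ defines a meromorphic $1$-form with poles only at the $x_i$, $i\in I$. The residue theorem gives $\sum_{i\in I}\epsilon_i(s)=0$, so $I=\{1,\dots,n\}$ and $Y=X_s$.
\end{proof}

\subsection{Degree independence for integral curves}
From now on we fix a family as in Proposition~\ref{prop:deformation}. Let $q\colon B'\to B$ be the \'etale cover of degree $n$ formed by the pairs $(s,x)$ with $x\in X_s$ over $p$.

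Polarise $\cX$ by the pullback $\cO(p)$ of $\cO_C(p)$. Theorem~\ref{thm:simpson} gives a projective moduli space
\[
\pi_d\colon J_d\to B
\]
of semistable rank $1$ torsion free sheaves with Euler characteristic $d+n(1-g)$. Indeed, having rank $1$ on every component is an open and closed condition: a flat family of pure one-dimensional sheaves is locally free at the points over $p$, and every component contains such a point. By the spectral correspondence, $\pi_d$ restricts to $h_d$ over $U$.

\begin{prop}\label{prop:independence}
Up to isomorphism in $D^bMHM(B^*)$, the complex $\mathcal Q_d=(R\pi_{d*}\QQ)|_{B^*}$ does not depend on $d$.
\end{prop}

\begin{proof}
On an integral curve every rank $1$ torsion free sheaf is stable. So the twist $\tau_x\colon F\mapsto F(x)$ defines an isomorphism $J_d^*\times_BB'\simeq J_{d+1}^*\times_BB'$. Together with the unit and the trace of $q$, it gives a morphism
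\[
\mathcal Q_{d+1}\to q_*q^*\mathcal Q_{d+1}\simeq q_*q^*\mathcal Q_d\to\mathcal Q_d .
\]
On the stalks at $s$ this is $\sum_x\tau_x^*$, where $x$ runs over the $n$ points above $p$. The isomorphisms $\tau_x\colon\pi_d^{-1}(s)\to\pi_{d+1}^{-1}(s)$ form a family over the smooth locus of $X_s$, which is connected. So they are all homotopic, and the sum is $n$ times an isomorphism.
\end{proof}

\section{Nearby cycles on Dolbeault moduli spaces}\label{sec:nearby}

This section determines the complex $\cK_d=\psi\QQ_{J_d^*}$ on $h_d^{-1}(U)$.

\begin{thm}[Nearby cycles]\label{thm:nearby}
In $D^bMHM(h_d^{-1}(U))$ we have
\[
\cK_d\simeq\bigoplus_{\un\in\mathcal P_d}\IC(M_{\un}(d),h_d^*\cL_{\un})\langle b_{\un}\rangle\big|_{h_d^{-1}(U)} .
\]
\end{thm}

Twisting by $\cO(p)$ identifies $J_d$ with $J_{d+n}$ and preserves the strata. So we may assume that $\chi:=d+n(1-g)$ is positive.

\subsection{A simultaneous resolution}
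Let $(s,x)\in B'$. Following Esteves \cite{Est}, we call a rank $1$ torsion free sheaf on $X_s$ \emph{$x$-quasistable} if it is semistable and every nonzero subsheaf of the same slope has $x$ in its support.

For Euler characteristic $\chi$, quasistability is equivalent both to stability and to semistability for the polarisation $\cO(p)^{\otimes k}(x)$, where $k\geq\chi$. To see this, let $G$ be a subsheaf with $0<n_G<n$. Put $\delta=1$ if its support contains $x$, and $\delta=0$ otherwise. The new semistability condition reads
\[
\chi(G)-\frac{\chi\, n_G}{n}\ \leq\ \frac{\chi\,(n\delta-n_G)}{n(kn+1)} .
\]
The left side lies in $\frac1n\ZZ$. The right side has absolute value less than $\frac1n$, and it is positive for $\delta=1$ and negative for $\delta=0$. This proves the claim.

By Theorem~\ref{thm:simpson}, quasistable sheaves therefore have a moduli space $\widetilde J$, projective over $B'$, with a projective morphism
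\[
\rho\colon\widetilde J\to J_d\times_BB' .
\]
It is an isomorphism where $t\neq0$, because the two moduli functors agree there.

\begin{lem}\label{lem:smooth}
After replacing $B$ by a neighbourhood of $U$, the function $t\colon\widetilde J\to\Aone$ is smooth of relative dimension $2c$.
\end{lem}

\begin{proof}
Since $\widetilde J\to B$ is proper, it suffices to check this at a point $F$ of $\widetilde J_0$. A first order deformation of $F$ on $T^*C$ determines that of its spectral curve and of the marked point. So $T_F\widetilde J_0$ embeds in $\Ext^1(F,F)$. As $F$ is simple, this space has dimension $2c$ by \eqref{eq:RR}. Hence $\dim T_F\widetilde J\leq2c+1$, and equality forces $dt\neq0$.

On the other hand, the locus of line bundles in $\widetilde J$ is smooth of relative dimension $c$ over $B'$, so it has pure dimension $2c+1$. Its closure contains $F$, by Theorem~\ref{thm:dense} and the openness of stability. Thus $\dim_F\widetilde J\geq 2c+1$, and the lemma follows.
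\end{proof}

In particular $J_d^*$ is smooth, so $\cK_d[2c]$ is a mixed Hodge module. Let $\rho_0$ be the restriction of $\rho$ to $\{t=0\}$, and write $q$ also for the base changes of $q$. By \ref{H2} and Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:resolution}
q^*\cK_d\simeq R\rho_{0*}\psi\QQ_{\widetilde J^*}\simeq R\rho_{0*}\QQ_{\widetilde J_0}.
\end{equation}
The right side is pure, and purity can be checked on an \'etale cover. So $\cK_d[2c]$ is a pure Hodge module.

\subsection{Fibres of the resolution}
Let $m=[F_1\oplus\dots\oplus F_r]\in M^\circ_{\un}(d)$ lie over $U$, where $F_i$ is stable with $n_{F_i}=n_i$. For each $i$, choose a point $x_i$ over $p$ in the support of $F_i$. These points extend to sections of $B'\to B$ over a small analytic neighbourhood $\Omega\subset B$ of $h_d(m)$.

Scalar automorphisms of a sheaf $F$ act trivially on the lines $F|_{x_j}\otimes(F|_{x_i})^{-1}$. So these lines form line bundles on the parts of $J_d^*$ and of $\widetilde J$ over $\Omega$. On both spaces we put
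\begin{equation}\label{eq:classes}
y_i-y_j=c_1\big(F|_{x_j}\otimes(F|_{x_i})^{-1}\big).
\end{equation}

\begin{prop}\label{prop:fibre}
Let $x$ be a point over $p$ in the support of $F_1$, and let $Z=\rho^{-1}(m,x)$. Then $\dim Z\leq b_{\un}$, and the classes \eqref{eq:classes} induce an isomorphism $L_{\un}\simeq H^{2b_{\un}}(Z,\QQ)$. This isomorphism does not depend on the choice of the $x_i$.
\end{prop}

\begin{proof}
The supports of the $F_i$ have no common component. By \eqref{eq:RR}, for $i\neq j$ we have
\begin{equation}\label{eq:ext}
\Hom(F_i,F_j)=\Ext^2(F_i,F_j)=0,\qquad\dim\Ext^1(F_i,F_j)=N_{ij}.
\end{equation}
The sheaves $F$ in the S-equivalence class $m$ are the iterated extensions on $T^*C$
\[
0\to G_{k-1}\to G_k\to F_{w_k}\to0,\qquad G_0=0,\quad G_r=F,
\]
for the various orderings $w$. Note that such an extension, or a family of them, is killed by the product of the equations of the supports, so it does live on the spectral curve.

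The sheaf $F$ is $x$-quasistable if and only if $\Hom(F_j,F)=0$ for all $j\neq1$. By \eqref{eq:ext} we have $\Hom(F_{w_k},F)=\Hom(F_{w_k},G_k)$, and this group is nonzero exactly when the $k$-th extension splits. So $F$ is quasistable if and only if $w_1=1$ and the extensions with $k\geq2$ do not split.

For $w\in\Ord$, we parametrise these extensions by a tower. Start with the sheaf $\mathcal G_1=F_1$ over $P^{(1)}=\mathrm{pt}$. Suppose that $\mathcal G_{k-1}$ is a family over $P^{(k-1)}$, filtered with graded pieces $F_{w_j}\boxtimes\ell_{w_j}$ for $j<k$. By \eqref{eq:ext}, the relative $\Ext^1(F_{w_k},\mathcal G_{k-1})$ is a vector bundle $E_k$ as in Definition~\ref{def:tower}, and the relative $\Hom$ and $\Ext^2$ vanish. Hence, on $P^{(k)}=\PP(E_k)$, the inclusion $\ell_{w_k}\subset E_k$ defines a universal non-split extension
\[
0\to\mathcal G_{k-1}\to\mathcal G_k\to F_{w_k}\boxtimes\ell_{w_k}\to0 .
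\]
The families $\mathcal G_r$ give morphisms $P_w\to Z$ whose images cover $Z$. The restriction of $\mathcal G_r$ to $x_i\times P_w$ is isomorphic to $\ell_i$, whichever $x_i$ we chose in the support of $F_i$. All the assertions now follow from Corollary~\ref{cor:top}.
\end{proof}

\subsection{Decomposition of the nearby cycles}

\begin{proof}[Proof of Theorem~\ref{thm:nearby}]
We restrict all strata to $U$. Since $\cK_d[2c]$ is a pure Hodge module, we can write
\[
\cK_d\simeq\bigoplus_Y\IC(Y,\mathcal V_Y)[\dim Y-2c],
\]
where the $Y$ are distinct irreducible closed subvarieties and the $\mathcal V_Y$ are generically defined variations of Hodge structure.

\emph{Step 1: the subvarieties.} Suppose that $\mathcal V_Y\neq0$, and let $M^\circ_{\un}(d)$ be the stratum containing the general point of $Y$. At that point $\cK_d$ has cohomology in degree $2c-\dim Y$. By \eqref{eq:resolution} and Proposition~\ref{prop:fibre}, this degree is at most $2b_{\un}$. Lemma~\ref{lem:strata} then forces $Y=M_{\un}(d)$.

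Now fix $\un$, and put $Y=M_{\un}(d)$ and $b=b_{\un}$. By the support condition for intersection complexes, the other summands have no cohomology in degree $2b$ at the general point of $Y$. So $\mathcal V_Y$ agrees with $\cH^{2b}(\cK_d)$ on a dense open subset of $Y$. Its fibres are the groups $H^{2b}(Z,\QQ)$ of Proposition~\ref{prop:fibre}, which have Hodge type $(b,b)$. A variation of this type is determined by its rational local system. It therefore remains to identify $\cH^{2b}(\cK_d)$ with $h_d^*\cL_{\un}$ on
\[
Y^\circ=M^\circ_{\un}(d)\cap h_d^{-1}(S^\circ_{\un}).
\]

\emph{Step 2: the local systems.} At a point of $Y^\circ$, the supports of the stable summands are the irreducible components of the spectral curve. Take $m\in Y^\circ$, number its summands, and choose $x_1,\dots,x_r$ and $\Omega$ as before. If $\Omega$ is small, the numbering of the components extends over $\Omega\cap S^\circ_{\un}$, and $x_i$ stays on the $i$-th component.

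By \eqref{eq:classes}, a polynomial $f\in R_{\un}$ defines a class of degree $2b$ on $J_d^*\cap\pi_d^{-1}(\Omega)$. Restricting it to Milnor fibres gives a section $\sigma_f$ of $\cH^{2b}(\cK_d)$ over $h_d^{-1}(\Omega\cap U)$. The pullback of this class extends to $\widetilde J$ over $\Omega$, by the same formula \eqref{eq:classes}. So, under \eqref{eq:resolution}, the germs of $\sigma_f$ are the restrictions of the class $f$ to the fibres of $\rho$. By Proposition~\ref{prop:fibre}, the map $f\mapsto\sigma_f$ induces an isomorphism from the constant sheaf $L_{\un}$ to $\cH^{2b}(\cK_d)$ on $Y^\circ\cap\pi_d^{-1}(\Omega)$.

The definition of $\sigma_f$ does not involve the marked point $x$. By Proposition~\ref{prop:fibre}, its germs along $Y^\circ$ do not depend on the $x_i$ either. Hence our local isomorphism depends only on the numbering of the components, and a change of numbering permutes the variables $y_i$. These are the transition functions of $h_d^*\cL_{\un}$, so the local isomorphisms glue to $h_d^*\cL_{\un}\simeq\cH^{2b}(\cK_d)|_{Y^\circ}$.
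\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides of \eqref{eq:main} are pure. By \ref{H1}, it suffices to show that every simple Hodge module $\mathcal M$ on $\Ared$ has the same multiplicity on the two sides, in each perverse degree. These multiplicities can be computed on any Zariski open set that meets the support of $\mathcal M$. Indeed, the restriction of a simple module to an open set is either zero or simple, and in the second case it determines the module.

Choose a point $a$ in the support of $\mathcal M$, and take $B$ and $U$ as in Proposition~\ref{prop:deformation}. By Theorem~\ref{thm:nearby}, the right side of \eqref{eq:main} restricts to $Rh_{d*}\cK_d$ on $U$. The set $\mathcal P_e$ contains only the trivial partition and $M(e)$ is smooth, so the same theorem shows that the left side restricts to $Rh_{e*}\cK_e$. Finally, \ref{H2} and Proposition~\ref{prop:independence} give, for every $i$,
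\[
{}^p\cH^i(Rh_{e*}\cK_e)\simeq{}^p\cH^i(\psi\mathcal Q_e)\simeq{}^p\cH^i(\psi\mathcal Q_d)\simeq{}^p\cH^i(Rh_{d*}\cK_d).
\]
This proves \eqref{eq:main}. Taking hypercohomology gives \eqref{eq:cohomology}. It respects the perverse filtrations because it comes from an isomorphism of complexes on $\Ared$.
\end{proof}

\end{document}
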